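\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\F{\mathbb F}
\newcommand\RR{\mathcal R}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{A Continuum of Just-Infinite Groups of Minimal Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We bound $[N:[N,G]]$ for every normal subgroup $N$ of each of
Grigorchuk's groups $G_\omega$ with admissible $\omega$. The bound is sharp,
holds for every prime $p$, and does not depend on $\omega$. For $p=2$ we also
compute the indices of the lower central series.

We deduce that for every $p$ there are $2^{\aleph_0}$ pairwise
non-commensurable just-infinite pro-$p$-groups of finite width. The width
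can be taken to be $2$ for odd $p$ and $3$ for $p=2$, the least values
possible in a non-solvable group.
\end{abstract}
\maketitle

\section{Introduction}
Our aim is to show that the just-infinite pro-$p$-groups of finite width fit
in no countable list, for any prime $p$, even when the width is as small as
non-solvability allows. Such a list was proposed in the following statement,
attributed to Zel'manov in~\cite{BG}.

\begin{conj}\label{conj}
Every just-infinite pro-$p$-group of finite width is solvable, or $p$-adic
analytic, or commensurable with the Nottingham group or with the positive
part of a loop group.
\end{conj}

Two groups are \emph{commensurable} if they have isomorphic open subgroups.
We measure width in three ways.

\begin{defn}
Let $G$ be a residually-$p$ or pro-$p$ group, with lower central series
$\{\gamma_i\}$ and $\F_p$-dimension series $\{D_i\}$. Its \emph{width},
\emph{$D$-width} and \emph{central width} are the suprema of
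$$\log_p[\gamma_i:\gamma_{i+1}],\qquad\log_p[D_i:D_{i+1}],\qquad
\log_p[N:[N,G]],$$
where $N$ runs over the (closed) normal subgroups.
\end{defn}
The central width bounds the other two.

Bartholdi and Grigorchuk~\cite{BG}, completing work of Rozhkov~\cite{Ro},
refuted Conjecture~\ref{conj} with two pro-$2$-groups, of widths $3$ and $4$.
These are the completions of the first Grigorchuk group and of its overgroup.
They also predicted \cite[\S8]{BG} that the groups $G_\omega$
of~\cite{G84,G85} have finite width for every $p$ and every periodic $\omega$.

More examples have been found since. Bartholdi~\cite{Ba} treated the
Fabrykowski--Gupta group for $p=3$, and showed that the proper normal
subgroups of the first Grigorchuk group have two normal generators.
Fern\'andez-Alcober, Garciarena and Noce~\cite{FGN} computed the lower central
series of a large family of GGS-groups, which have width $2$. The work closest
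to ours is that of Klopsch and Thillaisundaram~\cite{KT}. They bound the
central width for non-torsion regular branch multi-EGS groups, and show that
it is $2$ for the Fabrykowski--Gupta groups. For the \v Suni\'c groups with
$d$ directed generators, which are particular $G_\omega$ with periodic
$\omega$, they obtain the bound $d+3$ for odd $p$, and $d+n_G+3$ for $p=2$,
with $n_G$ depending on the group. Further examples appear
in~\cite{BK,BS,Er}. All these families are countable. A continuum of
just-infinite branch pro-$2$-groups, not subject to a condition on width, is
given in~\cite{BeG}.

We prove the following, for $G_\omega$ with $d$ directed generators and
$\omega$ admissible in the sense of Subsection~\ref{subs:groups}.
\begin{itemize}
\item The width, $D$-width and central width of $G_\omega$ all equal $d+1$
(Theorem~\ref{thm:width}). This confirms the prediction of~\cite{BG}, with no
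periodicity assumption, and gives the exact value for the \v Suni\'c groups.
\item For $p=2$, the indices of the lower central series are given by the
lengths of the runs of $\omega$ (Theorem~\ref{thm:lcs}).
\item The completion of $G_\omega$ determines $\omega$ up to a change of
basis (Theorem~\ref{thm:iso}). For every $p$ we obtain a continuum of
commensurability classes of counterexamples to Conjecture~\ref{conj}, of
minimal width (Theorem~\ref{thm:main}).
\end{itemize}
All our examples are branch groups. We do not know whether uncountably many
\emph{hereditarily} just-infinite pro-$p$-groups have finite width.

As in~\cite{BG}, we cut the group into layers and study them with the
uniserial modules of Kaloujnine~\cite{Ka}. The bounds in~\cite{KT} come from
showing that $N/[N,G]$ meets boundedly many layers. Our main step is a
telescoping count in which the number of layers plays no role. This is what
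makes the bound independent of $\omega$.

Sections~\ref{sec:trees} and~\ref{sec:K} introduce the groups, the modules
and the layers. Section~\ref{sec:width} bounds the width,
Section~\ref{sec:lcs} computes the lower central series, and
Section~\ref{sec:prof} deals with the completions. Groups act on the left, and
$[x,y]=xyx^{-1}y^{-1}$.

\section{Groups Acting on Rooted Trees}\label{sec:trees}
Let $X=\F_p$ and let $X^*$ be the tree of words over $X$. The \emph{section}
$g|_v$ of an automorphism $g$ is defined by $g(vw)=g(v)g|_v(w)$. For a group
$Q$, we write $Q|_v$ for the group of sections at $v$ of the elements of $Q$
fixing $v$. The automorphism $v*g$ acts as $g$ below $v$ and trivially
elsewhere, and $Q^{X^n}=\prod_{|v|=n}v*Q$. For $p=2$ we write
$(g,h)=(0*g)(1*h)$.

All our automorphisms $g$, and all their sections, act on the first letter by
a translation, denoted $\alpha(g)\in\F_p$. The maps
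$\lambda_i(g)=\sum_{|v|=i}\alpha(g|_v)$ are homomorphisms.

\subsection{The Groups $G_\omega$}\label{subs:groups}
Let $B=\F_p^d$ with $d\ge1$ and $(p,d)\ne(2,1)$. A sequence
$\omega=(\omega_0,\omega_1,\dots)$ of non-zero linear forms on $B$ is
\emph{admissible} if each of its tails spans the dual of $B$. We fix such a
sequence.

Define $a(xw)=(x+1)w$. For $b\in B$, let $b^{(n)}$ fix the first level and have
sections
$$b^{(n)}|_0=b^{(n+1)},\qquad b^{(n)}|_1=a^{\omega_n(b)},\qquad
b^{(n)}|_x=1\quad(x\ne0,1).$$
Put $G_n=\langle a,b^{(n)}:b\in B\rangle$ and $G=G_\omega=G_0$. We drop the
superscripts and view $B$ as a subgroup of each $G_n$. For $n\ge1$, the only
possibly non-trivial sections of $b\in G$ at level $n$ are $b$ at $0^n$ and
$a^{\omega_{n-1}(b)}$ at $0^{n-1}1$.

Up to a relabelling of $X$, the case $d=2$ gives the groups of~\cite{G84,G85}.
The two groups of~\cite{BG} have $p=2$ and $d=2,3$, with $\omega$ of period
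$3$. The Fabrykowski--Gupta groups have $d=1$ and $\omega$ constant.

On $G_n$ we have $\lambda_{i+1}(a)=0$ and $\lambda_{i+1}(b)=\omega_{n+i}(b)$.
By admissibility there is therefore a homomorphism $\beta:G_n\to B$ with
$\beta(a)=0$ and $\beta(b)=b$, which is trivial on some level stabilizer.
The pair $(\alpha,\beta)$ identifies $G_n/G_n'$ with $\F_p\times B$.

The subgroup $H_n=\ker\alpha$ is generated by the elements
$b_x=a^xba^{-x}$. Checking on these, we get $H_n|_x=G_{n+1}$ and
\begin{equation}\label{eq:H}
\alpha(h|_{x+1})=\omega_n\beta(h|_x),\qquad
\beta(h)=\sum_{x}\beta(h|_x)\qquad(h\in H_n).
\end{equation}
Hence $G_n$ is transitive on every level, and $G_n|_v=G_{n+|v|}$.

For $h\in G_n'$ put $\zeta(h)=\sum_xx\,\beta(h|_x)$. This homomorphism is
invariant under conjugation, and it sends $[a,b]=b_1b_0^{-1}$ to $b$. So it
identifies $G_n'/\gamma_3(G_n)$ with $B$, and
\begin{equation}\label{eq:zeta}
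\zeta([g,h])=\alpha(g)\beta(h)-\alpha(h)\beta(g).
\end{equation}

\subsection{The Modules $V_n$}
Let $V_n$ be the space of functions $X^n\to\F_p$, on which $G$ acts by
$f\mapsto f\circ g$. Write $\partial f(g)=f\circ g-f$ and
$\Sigma f=\sum_vf(v)$. We regard $V_n$ as a submodule of $V_{n+1}$.

The \emph{height} of a monomial $\prod x_j^{h_j}$ is $\sum h_jp^{j-1}$. For
$0\le h<p^n$ let $e_h$ be the monomial of height $h$ with all exponents less
than $p$. These form a basis of $V_n$, and the coefficient of $e_{p^n-1}$ in
$f$ is $(-1)^n\Sigma f$. Put $V_n(h)=\langle e_0,\dots,e_{h-1}\rangle$. For
$h\ge1$ put $\epsilon_h=\lambda_i$, where $p^i$ is the exact power of $p$
dividing $h$. This is a non-zero character of $G$.

The first lemma is a form of the uniseriality lemma of~\cite{BG,Ka}.

\begin{lem}\label{lem:uni}
For $0<h<p^n$ there is a scalar $c_h\ne0$ with
$$\partial e_h(g)\equiv c_h\epsilon_h(g)e_{h-1}\pmod{V_n(h-1)}
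\qquad(g\in G).$$
Thus the $V_n(h)$ are the only submodules of $V_n$, and
$[V_n(h+1),G]=V_n(h)$.
\end{lem}
\begin{proof}
The element $g$ adds to $x_j$ the polynomial
$\alpha(g|_{x_1\dots x_{j-1}})$. This has height at most $p^{j-1}-1$, and its
top coefficient is $\pm\lambda_{j-1}(g)$. When we expand $e_h\circ g$, each
use of an added term lowers the height, and so does each reduction $x^p=x$.
Height $h-1$ arises only from a single use of a top monomial, followed by no
reduction. This forces $j$ to be the least index with $h_j\neq0$, and gives
$c_h=\pm h_j$.
\end{proof}

For a homomorphism $\mu:G_n\to\F_p$ and $g\in G$, let $\mu^\sharp(g)\in V_n$
be the function $v\mapsto\mu(g|_v)$. For odd $p$ put
$$\kappa_n=1+(p-2)(1+p+\dots+p^{n-1}),\qquad\text{so that }2\kappa_n>p^n.$$

\begin{lem}\label{lem:coc}
Let $p$ be odd, $\mu\ne0$, $\tau\in V_n$ and $0\le h\le p^n$. Suppose that
$f_g=\mu^\sharp(g)+\partial\tau(g)$ lies in $V_n(h)$ for all
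$g\in\{a\}\cup B$. Then
\begin{enumerate}
\item $h\ge\kappa_n$;
\item if $b\in B$ and $\mu(b)=\epsilon_h(b)=0$, then $f_b\in V_n(h-1)$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $n$, the case $n=0$ being clear. For $n\ge1$ we have
$\Sigma f_b=\mu(b)+\mu(a)\omega_{n-1}(b)$. This settles the case $h=p^n$,
because $\epsilon_{p^n}=\omega_{n-1}\beta$. If $h<p^n$ then $\Sigma f_b=0$ for
all $b$. After scaling we may then assume $\mu=\alpha-\omega_{n-1}\beta$, so
that
$$\mu^\sharp(a)=0,\qquad
\mu^\sharp(b)=\omega_{n-1}(b)(\delta_{0^{n-1}1}-\delta_{0^n}).$$
Define $\Sigma_0,\Sigma_1:V_n\to V_{n-1}$ by
$$\Sigma_0f(v)=\sum_xf(vx),\qquad\Sigma_1f(v)=\sum_xx\,f(vx).$$
Up to sign, they extract the coefficients of $x_n^{p-1}$ and $x_n^{p-2}$. We
have $\Sigma_0f_g=\partial(\Sigma_0\tau)(g)$.

Suppose $h'=h-(p-1)p^{n-1}$ is positive. Then (1) holds, as
$\kappa_n\le1+(p-1)p^{n-1}$. Lemma~\ref{lem:uni} gives
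$\Sigma_0\tau\in V_{n-1}(h'+1)$. Since $\epsilon_{h'}=\epsilon_h$, it also
gives $\Sigma_0f_b\in V_{n-1}(h'-1)$ for $b$ as in (2). This proves (2).

Otherwise $\Sigma_0f_g=0$, so $\Sigma_0\tau$ is a constant $t$. Then
$\Sigma_1(\tau\circ g)(v)=\Sigma_1\tau(gv)-t\alpha(g|_v)$, and hence
$$\Sigma_1f_g=\nu^\sharp(g)+\partial(\Sigma_1\tau)(g),\qquad
\nu=\omega_{n-1}\beta-t\alpha:G_{n-1}\to\F_p.$$
These functions lie in $V_{n-1}(h')$, where now
$h'=\max\{0,h-(p-2)p^{n-1}\}$. As $\nu\ne0$, induction gives
$h'\ge\kappa_{n-1}\geq1$, which is (1). Moreover $\epsilon_{h'}=\epsilon_h$,
and $\mu(b)=0$ implies $\nu(b)=0$. So (2) also follows by induction.
\end{proof}

\section{The Subgroups $K_n$}\label{sec:K}
Put $K_n=G\cap(G_n')^{X^n}$. This normal subgroup fixes level $n+1$ and
contains a level stabilizer. For $g\in K_n$ define
$$\phi_n(g):X^{n+1}\to B,\quad v\mapsto\beta(g|_v),\qquad\text{and}\qquad
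\Theta_n(g)=\sum_{|v|=n}\zeta(g|_v).$$
By~\eqref{eq:H}, the homomorphism $\phi_n:K_n\to B\otimes V_{n+1}$ has kernel
$K_{n+1}$. It satisfies $\phi_n(g^{-1}yg)=\phi_n(y)\circ g$. The homomorphism
$\Theta_n$ factors through $\phi_n$ and is invariant under conjugation. If
$p=2$ then $\phi_n(g)(vx)=\zeta(g|_v)$, so $\phi_n$ takes values in
$B\otimes V_n$.

\begin{lem}\label{lem:feed}
Let $y\in K_m$ be such that $\phi_m(y)$ is constant, with value $b$. There is
$\tau\in B\otimes V_{m+1}$ such that, for every $g\in G$, the element
$[g^{-1},y]$ lies in $K_{m+1}$ and
\begin{equation}\label{eq:feed}
\zeta([g^{-1},y]|_v)=\omega_m(b)\beta(g|_v)-\alpha(g|_v)b+\partial\tau(g)(v)
\qquad(|v|=m+1).
\end{equation}
In particular, for $g=b'\in B$,
\begin{equation}\label{eq:top}
\Theta_{m+1}([g^{-1},y])=\omega_m(b)b'-\omega_m(b')b.
\end{equation}
\end{lem}
\begin{proof}
By~\eqref{eq:H} we can write $y|_v=t_vu$, with $t_v\in G_{m+1}'$ and
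$u=a^{\omega_m(b)}b$. Then
$$[g^{-1},y]|_v=\big(g|_v^{-1}\,t_{gv}\,g|_v\big)\,[g|_v^{-1},u]\,t_v^{-1}.$$
Put $\tau(v)=\zeta(t_v)$ and apply~\eqref{eq:zeta}. Summing over $v$
gives~\eqref{eq:top}.
\end{proof}

Let $C_n=\ker\omega_{n-1}$ if $p=2$ and $n\ge1$, and $C_n=B$ otherwise. Let
$R_n$ be the normal closure in $G_n$ of $\{[a,b]:b\in C_n\}$, and put
$\RR_n=R_n^{X^n}$.

\begin{lem}\label{lem:rigid}
We have $R_{n+1}^X\le[R_n,G_n]$. Hence the $\RR_n$ form a descending chain of
normal subgroups of $G$. For odd $p$ we have $\RR_n=K_n$.
\end{lem}
\begin{proof}
Take $b\in C_{n+1}$, and take $c\in B$ with $\omega_n(c)=1$, choosing it in
$C_n$ if possible. It suffices to find $x*[a,b]$ in $[R_n,G_n]$ for one letter
$x$. For odd $p$ we have $[c_0,[a,b]]=[c_0,b_1]=1*[a,b]$.

For $p=2$ we have $b_0=(b,1)$ and $c_0=(c,a)$. If $c\in C_n$, use
$[[a,c],b_0]=([a,b],1)$. If not, then $C_n=C_{n+1}$ contains $b$, and we use
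\begin{equation}\label{eq:run}
[c_1,[a,b]]=[(a,c),(b,b)]=([a,b],1).\qedhere
\end{equation}
\end{proof}

For $p=2$, a \emph{run} is a maximal interval $\{k,\dots,l-1\}$ on which
$\omega$ is constant. Runs are finite, by admissibility. Given a run, put
$A=\ker\omega_k$, choose any $c\in C_k\setminus A$, and put
$\rho=[a,c]=(ac)^2$. In $G_j$, for $k\le j<l$, we have
\begin{equation}\label{eq:rho}
\rho=(ac,ca),\qquad\rho^2=(\rho,\rho^{-1}).
\end{equation}

\begin{lem}\label{lem:K2}
Let $p=2$ and $k\le n<l$, and view $\rho$ in $G_k$. Then
$$K_{n+1}=\langle\rho^{2^{n+1-k}}\rangle^{X^k}\,\RR_{n+1}\le\RR_k.$$
If $k<n<l$, then $\RR_n\cap K_{n+1}=\RR_{n+1}$.
\end{lem}
\begin{proof}
Let $P_j$ be the normal closure of $[a,A]$ in $G_j$, so that $P_j=R_j$ for
$k<j\le l$. Let $k\le j<l$. By~\eqref{eq:run}, $P_j$ contains $P_{j+1}^X$.
The elements $[a,b]=(b,b)$, for $b\in A$, are central in $G_j$ modulo
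$P_{j+1}^X$. So $\zeta$ maps $P_j$ onto $A$ with kernel $P_{j+1}^X$. This
gives the last assertion.

We claim that, for $0\le i\le l-k$,
$$G_k\cap(G_{k+i}')^{X^i}=\langle\rho^{2^i}\rangle P_{k+i}^{X^i}.$$
For $i=0$ this holds because $G_k/P_k$ is generated by the involutions $a,c$
and the central image of $A$. By~\eqref{eq:rho}, the sections of $\rho^{2^i}$
at level $i$ are $\rho^{\pm1}$, and $\zeta(\rho)=c\notin A$. So if $i<l-k$ and
$u\in P_{k+i}^{X^i}$, then $\zeta$ vanishes on all the level-$i$ sections of
$\rho^{2^im}u$ exactly when $m$ is even and $u\in P_{k+i+1}^{X^{i+1}}$. The
claim follows by induction.

Applying the claim to the sections at level $k$ shows that $K_{n+1}$ lies in
the stated product. Since $\rho\in R_k$, that product lies in $\RR_k\le G$,
and hence in $K_{n+1}$.
\end{proof}

\begin{lem}\label{lem:sec}
The group $G_n'|_0$ contains $G_{n+1}'$ and is not contained in $H_{n+1}$.
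For all sufficiently long words $v$ we have $R_n|_v=G_{n+|v|}$.
\end{lem}
\begin{proof}
If $Q$ is normal in $G_n$, then $Q|_v$ is normal in $G_{n+|v|}$ and depends
only on $|v|$. For odd $p$, the sections at $0$ of $b_0b_1^{-1}$ and
$b_{-1}b_1^{-1}$ are $b$ and $a^{\omega_n(b)}$. So $G_n'|_0=G_{n+1}$, and we
are done.

Let $p=2$. A normal subgroup of $G_j$ containing an element of $aB$ has
abelian quotient. As $G_n'|_0$ contains every $a^{\omega_n(b)}b$, the first
assertion follows.

Put $Q_j=R_n|_{0^{j-n}}$, and let a run start at $k\ge n$. Then $\rho\in Q_k$,
so $ac\in Q_{k+1}$. Hence for all $j>k$ we have $Q_j\ge G_j'$, and $Q_{j+1}$
contains every $a^{\omega_j(b)}b$. Choose $j>k$ and $b$ with $\omega_j(b)=0$
and $\omega_{j+1}(b)=1$. Then $b_1\in Q_{j+1}$, so $a\in Q_{j+2}$, and
$Q_{j+2}=G_{j+2}$.
\end{proof}

The next statement is well known in many cases. Its proof uses the standard
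double commutator argument for branch groups.

\begin{prop}\label{prop:csp}
We have $R_n'\ge R_j^{X^{j-n}}$ for all large $j$. Every non-trivial normal
subgroup of $G$ contains some $K_j$.
\end{prop}
\begin{proof}
For $v$ as in Lemma~\ref{lem:sec} and $i=n+|v|$, the group $R_n'$ contains
$[R_n,v*R_i]$. Hence it contains $v*[R_i,G_i]\ge v*R_{i+1}^X$. This gives the
first assertion.

If $y$ moves a vertex $w$ of level $n$, then
\begin{equation}\label{eq:double}
[[y,w*r],w*s]=w*[r^{-1},s]\qquad(r,s\in R_n).
\end{equation}
So a normal subgroup containing $y$ contains $(R_n')^{X^n}$, and hence some
$\RR_j$. Now use Lemma~\ref{lem:rigid} or Lemma~\ref{lem:K2}.
\end{proof}

Thus every proper quotient of $G$ is a finite $p$-group. In particular, for
normal subgroups $M$ and $L\neq1$,
\begin{equation}\label{eq:nak}
M\le L[M,G]\quad\text{implies}\quad M\le L.
\end{equation}

\section{The Width of $G_\omega$}\label{sec:width}
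For a normal subgroup $N$, let $B_n(N)\le B$ be the space of values of the
constant functions in $\phi_n(N\cap K_n)$. We first show that $[N,G]$ is large
as soon as some $B_n(N)$ is all of $B$.

\begin{lem}\label{lem:exit2}
Let $p=2$, and let $n$ lie in the run starting at $k$. If $B_n(N)$ contains an
element $c\in C_k\setminus\ker\omega_k$, then $[N,G]\ge K_{n+1}$.
\end{lem}
\begin{proof}
Form $\rho$ from this $c$, and put $q=2^{n-k}$ and
$y=\prod_{|v|=k}v*\rho^q\in\RR_k$. By~\eqref{eq:rho}, $y\in K_n$ and
$\phi_n(y)$ is the constant $c$. So $y\in NK_{n+1}$. By~\eqref{eq:nak} it
suffices to prove $[y,G]\ge K_{n+1}$.

An automorphism with trivial sections at level $k$ commutes with $y$. Hence,
for $b\in B$,
$$[b,y]=\big(0^k*[b,\rho^q]\big)
\big(0^{k-1}1*[a^{\omega_{k-1}(b)},\rho^q]\big),$$
where the second factor is absent if $k=0$. Taking $b=c$ gives
$0^k*\rho^{-2q}$. So $[y,G]$ contains $\langle\rho^{2q}\rangle^{X^k}$, and
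with it the second factor for every $b$.

Now take $b\in\ker\omega_k$. In $G_k$ we have $b=0^{n+1-k}*b$, while $\rho^q$
fixes level $n+1-k$ and has sections $ac$ or $ca$ there. So the first factor
is $0^{n+1}*z$, with $z$ conjugate to $[b,a]$. Therefore
$[y,G]\ge\RR_{n+1}$, and Lemma~\ref{lem:K2} finishes the proof.
\end{proof}

For the Fabrykowski--Gupta groups, the next lemma is part of
\cite[Theorem~1.1]{KT}.

\begin{lem}\label{lem:exitp}
Let $p$ be odd. If $B_m(N)=B$, then $[N,G]\ge K_{m+2}$.
\end{lem}
\begin{proof}
Put $n=m+1$, $V=V_n$ and $A=\ker\omega_m$, and fix $c$ with $\omega_m(c)=1$.
Define $\psi:K_n\to B\otimes V$ by $\psi(y)(v)=\zeta(y|_v)$. Its kernel is
$\Delta=\gamma_3(G_n)^{X^n}$, which contains $K_{m+2}$ by
Lemma~\ref{lem:rigid}. Put $L=[N,G]\cap K_n$ and $W=\psi(L)$. For each
$b\in B$ there is a $\tau_b$ for which all the functions~\eqref{eq:feed} lie
in $W$.

\emph{Step 1: $W$ contains $B\otimes V(\kappa_n)$.}
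The submodule $[B\otimes V,G]$ consists of the functions with sum zero.
By~\eqref{eq:top}, it follows that
$$A\otimes V\le W+[B\otimes V,G].$$
Hence $B\otimes V=W+c\otimes V$, and we may identify $(B\otimes V)/W$ with
$V/V(r)$ for some $r$, through $c\otimes V$. The image of $A\otimes V$ is
$V(h)/V(r)$ for some $h\ge r$.

Suppose $h>r$. The displayed inclusion gives $h<p^n$. The induced map
$\pi:B\otimes V\to V/V(h-1)$ kills $W$, and it has the form
$$\pi(c\otimes f)=f,\qquad\pi(b\otimes f)=\eta(b)(\Sigma f)e_{h-1}\quad(b\in A),$$
for a non-zero linear form $\eta$ on $A$. Fix $b\in A$ with $\eta(b)=1$.
Applying $\pi$ to~\eqref{eq:feed} for $b$ gives
$$\partial(\pi\tau_b)(g)=\omega_m\beta(g)\,e_{h-1}.$$
By Lemma~\ref{lem:uni}, $\epsilon_h$ is a multiple of $\omega_m\beta$, so
$\epsilon_h(b)=0$. Now apply $\pi$ to~\eqref{eq:feed} for $c$. With
$\mu=\omega_m\beta-\alpha$, and $\tau\in V$ lifting $\pi\tau_c$, we get
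$$\mu^\sharp(g)+\partial\tau(g)\equiv
-\eta\big(\beta(g)-\omega_m\beta(g)\,c\big)e_{h-1}\pmod{V(h-1)}.$$
All these functions lie in $V(h)$, and the one for $g=b$ does not lie in
$V(h-1)$. As $\mu(b)=0$, this contradicts Lemma~\ref{lem:coc}(2).

So $A\otimes V\le W$. Then~\eqref{eq:feed} for $c$ shows that
$\mu^\sharp+\partial\tau$ takes values in $V(r)$, for some $\tau\in V$.
Lemma~\ref{lem:coc}(1) gives $r\ge\kappa_n$.

\emph{Step 2: $L$ contains $\Delta$.}
Suppose not. Then some non-zero $G$-invariant homomorphism $\Delta\to\F_p$
vanishes on $L\cap\Delta$. It has the form $F(y)=\sum_{|v|=n}\chi(y|_v)$, with
$\chi:\gamma_3(G_n)\to\F_p$ non-zero and $G_n$-invariant.

The group $G_n'/\ker\chi$ is abelian. It has exponent $p$, since in it
$$1=[a^p,b]=[a,b]^p[a,[a,b]]^{\binom p2}=[a,b]^p.$$
So $\chi$ extends to a homomorphism on $G_n'$, and $F$ extends to $K_n$ by the
same formula. The expression $\chi(g^{-1}zg)-\chi(z)$ is bilinear in
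$\zeta(z)$ and $gG_n'$, and is not identically zero. Fix a value
$b=\zeta(z)$ for which it is a non-zero character $\nu(g)$ of $G_n$.

On $L$ the map $F$ factors through $\psi$. By Step 1 there is therefore a
$\xi\in V$ such that $F(y)=\sum_v\xi(v)f(v)$ whenever $y\in L$,
$\psi(y)=b\otimes f$ and $f\in V(\kappa_n)$. Computing $F(g^{-1}yg)-F(y)$ in
two ways gives
$$\sum_vf(gv)\,\nu(g|_v)=\sum_vf(gv)\big(\xi(v)-\xi(gv)\big).$$
So $\nu^\sharp(g)+\partial\xi(g)$ is orthogonal to $V(\kappa_n)$ for every
$g$. The orthogonal complement is a submodule, and so equals
$V(p^n-\kappa_n)$. Since $p^n-\kappa_n<\kappa_n$, this contradicts
Lemma~\ref{lem:coc}(1).
\end{proof}

\begin{thm}\label{thm:width}
Let $\omega$ be admissible and let $N$ be a normal subgroup of $G=G_\omega$.
Then
$$[N:[N,G]]\le p^{d+1}.$$
If $p=2$ and $N\neq G$, then $[N:[N,G]]\le2^d$. Consequently the width, the
$D$-width and the central width of $G$ are all equal to $d+1$.
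\end{thm}
\begin{proof}
Assume $N\ne1$ and put $L=[N,G]$. Then $L$ is non-trivial and contains some
$K_j$. If $N\not\le H_0$, then~\eqref{eq:zeta} gives $\zeta(L)=B$. So $L=G'$
by~\eqref{eq:nak}, and both bounds hold.

Assume $N\le H_0$. Put $B_{-1}=\beta(N)$, and for $n\ge0$ put
$$S_n=\phi_n(N\cap K_n),\quad S_n'=\phi_n(L\cap K_n),\quad B_n=B_n(N),\quad
T_n=\Theta_n(L\cap K_n).$$
Then
\begin{equation}\label{eq:sum}
\log_p[N:L]=\dim B_{-1}+\sum_{n\ge0}\dim S_n/S_n',
\end{equation}
and almost all the terms vanish.

A projection $B\to B_n$ embeds $S_n$ in $B_n\otimes V_{n+1}$, because the
kernel is a submodule with no non-zero fixed vector. Thus $S_n$ has a
filtration with $\dim B_n$ factors, each a submodule of $V_{n+1}$. By
Lemma~\ref{lem:uni}, $\dim S_n/[S_n,G]\le\dim B_n$. Now $S_n'$ contains
$[S_n,G]$, on which $\Theta_n$ vanishes. Therefore
\begin{equation}\label{eq:drop}
\dim S_n/S_n'\le\dim B_n-\dim T_n.
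\end{equation}

By~\eqref{eq:zeta} we have $T_0\ge B_{-1}$. For $n\ge0$, formula~\eqref{eq:top}
shows that $T_{n+1}\ge B_n$ if $B_n\le\ker\omega_n$, and that
$T_{n+1}\ge\ker\omega_n$ otherwise. Hence
$$\dim T_{n+1}\ge\min\{\dim B_n,\,d-1\}.$$

Let $m\ge0$ be such that $B_n\ne B$ for $0\le n<m$. The
bounds~\eqref{eq:drop} then telescope:
$$\dim B_{-1}+\sum_{n=0}^m\dim S_n/S_n'\le\dim B_m\le d.$$
If no $B_n$ with $n\ge0$ equals $B$, we are done. Otherwise take the least
$m\geq0$ with $B_m=B$. For $p=2$, Lemma~\ref{lem:exit2} shows that all later
terms of~\eqref{eq:sum} vanish. For odd $p$, the term $n=m+1$ is at most $1$
by~\eqref{eq:drop}, and the later ones vanish by Lemma~\ref{lem:exitp}.

Finally, $\gamma_2=D_2$ has index $p^{d+1}$ in $G$.
\end{proof}

A periodic sequence becomes admissible once we divide $B$ by the common kernel
of its terms, which acts trivially. The only exception is when this leads to
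$(p,d)=(2,1)$, and then $G$ is infinite dihedral, of width $2$. So
Theorem~\ref{thm:width} covers every case predicted in \cite[\S8]{BG}.

\section{The Lower Central Series for $p=2$}\label{sec:lcs}
The two groups of~\cite{BG} are instances of the next theorem in which every
run has length one.

\begin{thm}\label{thm:lcs}
Let $p=2$ and $r_i=\log_2[\gamma_i(G):\gamma_{i+1}(G)]$. Then $r_1=d+1$ and
$r_2=d$. For every run $\{k,\dots,l-1\}$ of $\omega$ we have
$\gamma_{2^{k+1}+1}(G)=K_{k+1}$, and
$$r_i=\begin{cases}
d&\text{if }2^{k+1}<i\le2^{k+1}+(l-k)2^k,\\
d-1&\text{if }2^{k+1}+(l-k)2^k<i\le2^{l+1}.
\end{cases}$$
\end{thm}
\begin{proof}
We have $\gamma_2=K_0$. Since $2^n$ commutations annihilate $B\otimes V_n$,
it follows that $\gamma_{2^n+1}\le K_n$ for all $n$. Lemma~\ref{lem:exit2}
gives $\gamma_3=K_1$, so $r_2=d$.

We proceed by induction on the runs. Assume $\gamma_{2^{k+1}+1}=K_{k+1}$, and
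put $\RR=\RR_{k+1}$. By Lemma~\ref{lem:K2}, $K_{l+1}\le\RR_l$, and for
$k<n\le l$ we have
$$\RR\cap K_n=\RR_n,\qquad\phi_n(\RR_n)=A\otimes V_n,\qquad
\phi_n(K_n)=c\otimes V_k\oplus A\otimes V_n.$$
We compute $\gamma_i\cap\RR$ and $\gamma_i\RR$ separately.

We claim that, for $k<n\le l$ and $2^n<i\le2^{n+1}+1$,
\begin{equation}\label{eq:lamps}
\gamma_i\cap\RR=\{g\in\RR_n:\phi_n(g)\in A\otimes V_n(2^{n+1}+1-i)\}.
\end{equation}
The left side lies in $\RR\cap K_n=\RR_n$. It lies in the right side, since
otherwise Lemma~\ref{lem:uni} would contradict $\gamma_{2^{n+1}+1}\le K_{n+1}$.

For the converse, assume inductively that $\gamma_{2^n+1}\ge\RR_n$. By
Lemma~\ref{lem:uni}, the two sides of~\eqref{eq:lamps} have the same image
under $\phi_n$. It remains to show that
$\gamma_{2^{n+1}+1}\ge\RR_n\cap K_{n+1}$. Every constant with value in $A$
lies in $\phi_n(\gamma_{2^{n+1}}\cap\RR_n)$.
\begin{itemize}
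\item If $n<l$, then~\eqref{eq:top} shows that $\Theta_{n+1}$ maps
$\gamma_{2^{n+1}+1}\cap\RR_{n+1}$ onto $A$. As $\Theta_{n+1}$ identifies
$\RR_{n+1}/[\RR_{n+1},G]$ with $A$, we get $\gamma_{2^{n+1}+1}\ge\RR_{n+1}$
from~\eqref{eq:nak}.
\item If $n=l$, then $A=C_l$, and Lemma~\ref{lem:exit2} gives
$\gamma_{2^{l+1}+1}=K_{l+1}$. This also completes the inductive step for the
runs.
\end{itemize}
So~\eqref{eq:lamps} holds, and $\gamma_i\cap\RR$ contributes $d-1$ to each
$r_i$ with $2^{k+1}<i\le2^{l+1}$.

The group $K_{k+1}/\RR$ has the $l-k$ factors
$K_n\RR/K_{n+1}\RR\cong V_k$, for $k<n\le l$. Let $i>2^{k+1}$ be such that
$N=\gamma_i\RR$ differs from $\RR$, and take the largest $n$ with
$N\le K_n\RR$. Then $c\in B_n(N)$. Hence $K_{n+1}\le\gamma_{i+1}\RR$, by
Lemma~\ref{lem:exit2} if $n<l$, and trivially if $n=l$. By
Lemma~\ref{lem:uni}, $\gamma_{i+1}\RR$ has index $2$ in $N$. So
$\gamma_i\RR$ contributes $1$ to exactly the first $(l-k)2^k$ of these $r_i$.
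\end{proof}

\begin{cor}
If $p=d=2$ and the runs of $\omega$ have unbounded lengths, then
$$\liminf_{i\to\infty}\frac1i\log_2[G:\gamma_{i+1}(G)]=1,$$
the least value possible in an infinite group of this kind.
\end{cor}
\begin{proof}
Every $r_i$ is at least $1$. For $i=2^{l+1}$, the theorem gives
$r_1+\dots+r_i\le i+3+(l-k+1)2^k$.
\end{proof}

\section{Profinite Groups of Finite Width}\label{sec:prof}
By Proposition~\ref{prop:csp}, the profinite completion $\widehat G$ is the
closure of $G$ in the automorphism group of the tree. It is a
pro-$p$-group. We use hats for closures, and extend $\alpha$, $\beta$
and~\eqref{eq:H} by continuity.

\begin{lem}\label{lem:open}
Let $U$ be open in $\widehat G$, and let $v$ be a vertex such that $U|_v$ is
transitive on every level. If a closed normal subgroup $N$ of $U$ moves a
vertex of $vX^*$, then for all large $j$ it contains $w*\widehat R_j$ for
every $w\in vX^*$ of level $j$.
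\end{lem}
\begin{proof}
The group $N$ moves a vertex of $vX^*$ of a level $n$ so large that
$\RR_n\le U$. Apply~\eqref{eq:double}, conjugate by $U$, and use
Proposition~\ref{prop:csp}.
\end{proof}

In particular, every open subgroup of $\widehat G$ that is transitive on all
levels is just-infinite. So the non-trivial closed normal subgroups of
$\widehat G$ are the closures of those of $G$, and Theorems~\ref{thm:width}
and~\ref{thm:lcs} hold for $\widehat G$.

The next proof recovers the tree from the group, in the spirit of the rigidity
theorem of Grigorchuk and Wilson~\cite{GW}.

\begin{thm}\label{thm:iso}
Let $\omega,\omega'$ be admissible sequences of forms on $B$. Then
$\widehat G_\omega\cong\widehat G_{\omega'}$ if and only if there is
$\iota\in\mathrm{GL}(B)$ with $\omega_n=\omega'_n\iota$ for all $n$.
\end{thm}
\begin{proof}
If $\iota$ exists, the two groups coincide. Conversely, let
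$\theta:\widehat G_\omega\to\widehat G_{\omega'}$ be an isomorphism.

By Lemma~\ref{lem:sec} and induction on the level, a subgroup of $G_n$ that
contains $G_n'$ and is not contained in $H_n$ is transitive on every level.
So $\widehat H_0$ is the only maximal open subgroup that is not just-infinite.
Thus $\theta$ matches the first-level stabilizers, and $\alpha\theta=s\alpha$
for a scalar $s\ne0$.

Write $\theta(a)=a^sh$. Each first-level section of $(a^sh)^p=1$ is a product
of all the $h|_x$, so $\beta(h)=0$ by~\eqref{eq:H}. Hence
$\beta\theta=\iota\beta$ for some $\iota\in\mathrm{GL}(B)$. In this way every
isomorphism between two groups of our family has a \emph{type} $(s,\iota)$.

By Lemma~\ref{lem:open}, the kernels of the $p$ maps $h\mapsto h|_x$ are the
maximal closed normal subgroups of infinite index in $\widehat H_0$. So there
are a permutation $\sigma$ of $X$, and isomorphisms $\theta_x$ between the
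completed groups of the shifted sequences, such that
$$\theta(h)|_{\sigma(x)}=\theta_x(h|_x)\qquad(h\in\widehat H_0).$$
Conjugating by $a$ shows that $\sigma(x+1)=\sigma(x)+s$. Let $(s_x,\iota_x)$
be the type of $\theta_x$.

Consider the first-level sections of $\theta(b_x)$. The map $\beta$ takes the
value $\iota_xb$ at $\sigma(x)$ and vanishes elsewhere. The map $\alpha$ takes
the value $s_{x+1}\omega_0(b)$ at $\sigma(x+1)$ and vanishes elsewhere.
So~\eqref{eq:H} gives
$$\iota_x=\iota,\qquad s=1,\qquad s_{x+1}\omega_0=\omega_0'\iota.$$
We have shown that $s=1$ for every isomorphism, so $s_{x+1}=1$ as well. Thus
$\omega_0=\omega'_0\iota$, and $\theta_0$ has type $(1,\iota)$. The theorem
follows by induction.
\end{proof}

\begin{thm}\label{thm:main}
For every prime $p$ there are $2^{\aleph_0}$ pairwise non-commensurable
just-infinite pro-$p$-groups $\Gamma$, none of them on the list of
Conjecture~\ref{conj}, such that
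$$[N:[N,\Gamma]]\le p^2$$
for every proper closed normal subgroup $N$, and such that
$[\Gamma:\Gamma']$ is $p^2$ for odd $p$ and $8$ for $p=2$.
\end{thm}
\begin{proof}
Take $\Gamma=\widehat G_\omega$, with $d=1$ for odd $p$ and $d=2$ for $p=2$.
In both cases there are $2^{\aleph_0}$ admissible sequences. The bounds come
from Theorem~\ref{thm:width}.

The group $\Gamma$ is not solvable, by the first assertion of
Proposition~\ref{prop:csp}. Each of its open subgroups contains the direct
product $\widehat\RR_n$ of $p^n$ infinite groups, for all large $n$. So
$\Gamma$ has infinite rank, and is not $p$-adic analytic. It also has no
hereditarily just-infinite open subgroup, unlike the remaining groups on the
list (see \cite[\S9]{BG} and~\cite{KLP}).

It remains to show that only countably many $\omega'$ give a group
commensurable with $\Gamma$. Let $U$ be open in $\Gamma$. By
Lemma~\ref{lem:sec}, there is an $n$ such that
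\begin{equation}\label{eq:U}
U|_v=\widehat G_n\qquad\text{for all }v\in X^n.
\end{equation}
Let $N$ be closed and normal in $U$. Let $Y$ be the set of $v\in X^n$ such
that $N$ fixes $vX^*$ pointwise, and let $U_Y$ be the pointwise stabilizer of
$YX^*$ in $U$. By Lemma~\ref{lem:open},
$$U_Y\cap\widehat\RR_j\le N\le U_Y$$
for some $j$. Each pair $(Y,j)$ leaves finitely many possibilities for $N$, so
$U$ has countably many quotients. Being finitely generated, $\Gamma$ has
countably many open subgroups. So only countably many groups, up to
isomorphism, are quotients of open subgroups of $\Gamma$.

Suppose $\widehat G_{\omega'}$ is commensurable with $\Gamma$. By~\eqref{eq:U},
applied to $\omega'$, the completed group of some tail of $\omega'$ is one of
these quotients. By Theorem~\ref{thm:iso}, this leaves countably many
possibilities for $\omega'$.
\end{proof}

These bounds cannot be lowered in any non-solvable pro-$p$-group of finite
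width. If $[\gamma_i:\gamma_{i+1}]\le p$ for all large $i$, the group has
finite coclass, and is solvable by the theorem of Leedham-Green and
Shalev~\cite{LG,Sh}. A pro-$p$-group with abelianization of order at most $p$
is procyclic. A pro-$2$-group with abelianization of order $4$ is metabelian,
because by Taussky's theorem~\cite{Ta} its finite quotients have cyclic
derived subgroups.

Finally, real parameters cannot take the place of a countable list.

\begin{cor}
For no prime $p$ is there a Borel function $\omega\mapsto F(\omega)\in\mathbb R$
that is a complete commensurability invariant of the groups
$\widehat G_\omega$ used in Theorem~\ref{thm:main}.
\end{cor}
\begin{proof}
Choose the $\omega_n$ independently and uniformly; then $\omega$ is almost
surely admissible. Two sequences that agree from some point on have the same
$\RR_n$ for large $n$, and so give commensurable groups. By Kolmogorov's
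zero--one law, a Borel invariant $F$ is almost surely constant. But each
commensurability class contains only countably many sequences, and so has
measure zero.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BK} Y. Barnea and B. Klopsch, \emph{Index-subgroups of the Nottingham
group}, Adv. Math. 180 (2003).
\bibitem{Ba} L. Bartholdi, \emph{Lie algebras and growth in branch groups},
Pacific J. Math. 218 (2005).
\bibitem{BG} L. Bartholdi and R. I. Grigorchuk, \emph{Lie methods in growth of
groups and groups of finite width}, arXiv:math/0002010.
\bibitem{BS} L. Bartholdi and O. Siegenthaler, \emph{The twisted twin of the
Grigorchuk group}, arXiv:0904.1600.
\bibitem{BeG} M. G. Benli and R. I. Grigorchuk, \emph{Uncountably many
$2$-generated just-infinite branch pro-$2$ groups}, Algebra Discrete Math. 19
(2015).
\bibitem{Er} M. Ershov, \emph{New just-infinite pro-$p$ groups of finite width
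and subgroups of the Nottingham group}, J. Algebra 275 (2004).
\bibitem{FGN} G. A. Fern\'andez-Alcober, M. E. Garciarena and M. Noce,
\emph{On the lower central series of a large family of non-periodic
GGS-groups}, arXiv:2410.07371.
\bibitem{G84} R. I. Grigorchuk, \emph{Degrees of growth of finitely generated
groups and the theory of invariant means}, Izv. Akad. Nauk SSSR Ser. Mat. 48
(1984).
\bibitem{G85} R. I. Grigorchuk, \emph{Degrees of growth of $p$-groups and
torsion-free groups}, Mat. Sb. 126 (1985).
\bibitem{GW} R. I. Grigorchuk and J. S. Wilson, \emph{The uniqueness of the
actions of certain branch groups on rooted trees}, Geom. Dedicata 100 (2003).
\bibitem{Ka} L. Kaloujnine, \emph{La structure des $p$-groupes de Sylow des
groupes sym\'etriques finis}, Ann. Sci. \'Ecole Norm. Sup. 65 (1948).
\bibitem{KLP} G. Klaas, C. R. Leedham-Green and W. Plesken, \emph{Linear
pro-$p$-groups of finite width}, Lecture Notes in Math. 1674, Springer, 1997.
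\bibitem{KT} B. Klopsch and A. Thillaisundaram, \emph{Normal subgroups of
non-torsion multi-EGS groups}, arXiv:2509.08576.
\bibitem{LG} C. R. Leedham-Green, \emph{The structure of finite $p$-groups},
J. London Math. Soc. 50 (1994).
\bibitem{Ro} A. V. Rozhkov, \emph{Lower central series of a group of tree
automorphisms}, Math. Notes 60 (1996).
\bibitem{Sh} A. Shalev, \emph{The structure of finite $p$-groups: effective
proof of the coclass conjectures}, Invent. Math. 115 (1994).
\bibitem{Ta} O. Taussky, \emph{A remark on the class field tower}, J. London
Math. Soc. 12 (1937).
\end{thebibliography}
\end{document}
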